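\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\di}{\delta_{\rm int}}
\newcommand{\de}{\delta_{\rm ext}}
\newcommand{\bdi}{\bar\delta_{\rm int}}
\newcommand{\bde}{\bar\delta_{\rm ext}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Intrinsic and extrinsic geometry of\\ non-gaussian random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We prove that the extrinsic Hausdorff dimension of triangulated random
surfaces is at least twice the intrinsic one for every attractive link
potential of finite variance and every weight on the triangulations. The
factor two is optimal. For local models without attraction, including those
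with extrinsic curvature, we show that the extrinsic radius exceeds the
intrinsic radius by at most a power of the logarithm of the area. Finally we
construct a nearly gaussian model, with non-local weights, whose intrinsic
dimension is infinite and whose extrinsic dimension is six.

\section{Introduction}

A triangulated surface in $\R^d$ carries two distances. One counts links on
the surface and the other is inherited from the imbedding space. The growth of
these distances with the number of vertices defines the intrinsic and
extrinsic Hausdorff dimensions $\di$ and $\de$. Jonsson \cite{jonsson} proved
that $\di\le\de$ in the gaussian model \cite{gaussian}, for any weight on the
triangulations. His argument needs a quadratic action, but he expected the
inequality to be model independent.

In this paper we examine that expectation and obtain three results, valid for
all $d\ge1$. First, if the link potential increases with the length of the
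link, then $2\di\le\de$. This comes from a sharp comparison, valid on any graph,
between the surface and a free random walk along a geodesic. Second, for the
usual local weights, Jonsson's inequality extends to a large class of local
actions, with no convexity or attraction and with any bending rigidity. This
result is unconditional when the dimensions are defined by the radii of the
surface. For the mean square definitions of \cite{jonsson} it requires one of two
standard scaling properties, for example that the susceptibility exponent
exists. Third, the inequality is false if one gives up both attraction and
locality of the weights, even for potentials arbitrarily close to the gaussian
one.

Special cases of the first result are known. For branched polymers with links
of finite variance one has $\de=2\di$, see e.g.\ \cite{exotic}. In the gaussian
model the factor two follows at once from the fact that variances are
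effective resistances \cite{lp}, and it carries over to uniformly convex
potentials by the Brascamp--Lieb inequality \cite{bl}. For scalar fields,
fluctuation bounds have been obtained for classes of degenerate convex
potentials \cite{mp} and of non-convex potentials \cite{sellke,bcs}. Sellke
\cite{sellke} treats general graphs and increasing potentials whose derivative
obeys a lower bound. The closest earlier result that we know of is due to
Benjamini, H\"aggstr\"om and Mossel \cite{bhm}, who showed that height
differences of random graph homomorphisms into ${\mathbb Z}$ are dominated by
simple random walk. Our comparison is an analogue of theirs for vector valued
fields. It allows flat parts and hard walls in the potential, and vertices of
any order. We know of no earlier version of the second or third result.

Sections 2, 3 and 4 contain the three results in this order. Throughout, $C$
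and $c$ are positive constants which do not depend on the size of the surface
and may change from line to line.

\section{Hausdorff dimensions for attractive potentials}

For $N\ge3$ let $\cT_N$ be the set of triangulations of the sphere with $N$
vertices, with no loops or double links, and with a distinguished oriented
link, the root. The root starts at the vertex $0$. Each $T\in\cT_N$ has $2N-4$
triangles. Given a translation invariant action $S_T$ and a weight
$\rho(T)\ge0$, put
\begin{equation}
Z_N=\sum_{T\in\cT_N}\rho(T)\int e^{-S_T}\prod_{i\ne0}dx_i ,
\qquad x_i\in\R^d,\quad x_0=0 .
\end{equation}
We write $P_N$ and $\av{\cdot}_N$ for the corresponding probability and
expectation. If the graph is kept fixed, we use it as the subscript instead of
$N$.

Let $d_T(i)$ be the graph distance from $0$ to $i$. As in \cite{jonsson}, the
Hausdorff dimensions are defined by
\begin{equation}
R_N^2=\Big\langle \frac1N\sum_i x_i^2\Big\rangle_N=N^{2/\de+o(1)},\qquad
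D_N^2=\Big\langle \frac1N\sum_i d_T(i)^2\Big\rangle_N=N^{2/\di+o(1)},
\end{equation}
where the value $\infty$ is allowed. The radii $X=\max_i|x_i|$ and
$r_T=\max_id_T(i)$ give a second pair of dimensions,
\begin{equation}
\av{X^2}_N=N^{2/\bde+o(1)},\qquad \av{r_T^2}_N=N^{2/\bdi+o(1)} .
\end{equation}
Clearly $\bde\le\de$ and $\bdi\le\di$. Statements about dimensions presuppose
that they exist. Our inequalities at finite $N$ do not.

In this section the action is
\begin{equation}\label{pair}
S_T=\sum_{(ij)}V(x_i-x_j),
\end{equation}
where the sum runs over links. We assume that $V$ is {\em attractive}, meaning
that it is a non-decreasing function of $|x|$ with values in
$(-\infty,\infty]$. We put $f=e^{-V}$ and assume $0<\int f<\infty$. Let
$\eta,\eta_1,\eta_2,\ldots$ be independent vectors with density $f/\int f$, and
suppose that $\sigma^2=\E\eta^2$ is finite. Examples are $V=|x|^p$ with any
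$p>0$, and the tether potential, for which $f$ is the indicator function of a
ball.

\medskip\noindent{\bf Theorem 1.} {\em Let $V$ be attractive. Let $G$ be a
finite connected graph and $v$ a vertex at distance $n$ from $0$. Then for
every convex function $\psi:\R^d\to[0,\infty)$,
\begin{equation}\label{convex}
\av{\psi(x_v)}_G\le\E\,\psi(\eta_1+\cdots+\eta_n).
\end{equation}
Consequently, for every weight $\rho$,
\begin{equation}\label{two}
R_N^2\le\sigma^2D_N\qquad\mbox{and}\qquad 2\di\le\de .
\end{equation}
If all moments of $\eta$ are finite, then also $2\bdi\le\bde$.}
\medskip

The consequences are immediate. With $\psi=x^2$ we get
$\av{x_i^2}_T\le\sigma^2d_T(i)$, and the Schwarz inequality gives \eqref{two}.
With $\psi=|x|^{2p}$ we get
$\av{X^2}_T\le(\sum_i\av{|x_i|^{2p}}_T)^{1/p}\le C_pN^{1/p}r_T$ for every
$p\ge1$, which gives the last statement.

We turn to \eqref{convex}. By monotone convergence we may take $\psi$ to be
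Lipschitz. Both distributions in \eqref{convex} are $O(d)$ invariant, so we may
also take $\psi$ to be radial. It is then a non-decreasing function of $|x|$.
The function $\Pi\psi(a)=\E\psi(a+\eta)$ is again convex, Lipschitz and radial.
By induction along a geodesic it suffices to show that
\begin{equation}\label{step}
\av{\psi(x_v)}_G\le\av{\Pi\psi(x_u)}_G
\end{equation}
whenever $(uv)$ is a link and $v\ne0$.

Condition on $x_u=a$, where $a=0$ if $u=0$. The density of $x_v$ is then
proportional to $f(y-a)g(y)$. Here $g(y)$ is the product of the factors $f$ of
all links other than $(uv)$, integrated over all vertices other than $0,u,v$.
Integration along a spanning forest shows that $g$ is bounded. We claim that
\begin{equation}\label{reflect}
g(y')\le g(y)\qquad\mbox{if }\ |y'|\ge|y|\ \mbox{ and }\ |y'-a|\ge|y-a| .
\end{equation}
Granting this, put $m=\Pi\psi(a)$ and
\[
g_*(r)=\sup\{g(y'):\ \psi(y')>m,\ |y'-a|\ge r\},
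\]
with $\sup\emptyset=0$. This function is non-increasing. If $\psi(y)>m$, then
$g(y)\le g_*(|y-a|)$ by definition. If $\psi(y)\le m$, then every $y'$ with
$\psi(y')>m$ has $|y'|>|y|$, so $g(y)\ge g_*(|y-a|)$ by \eqref{reflect}. In
both cases
\[
(\psi(y)-m)\,g(y)\le(\psi(y)-m)\,g_*(|y-a|).
\]
Let $M(r)$ be the mean of $\psi$ over the sphere with centre $a$ and radius
$r$. It is non-decreasing since $\psi$ is convex, and $\E M(|\eta|)=m$. Hence
\begin{equation}
\E\big[(\psi(a+\eta)-m)\,g(a+\eta)\big]\le
{\rm Cov}\big(M(|\eta|),\,g_*(|\eta|)\big)\le0,
\end{equation}
because an increasing and a decreasing function of one random variable are
negatively correlated. The conditional expectation of $\psi(x_v)$ is therefore
at most $m$, which gives \eqref{step}.

It remains to establish \eqref{reflect}. We use the Ising spins associated with
a reflection \cite{wolff}, which Cohen-Alloro and Peled \cite{cap} applied to
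similar monotonicity questions. For $y\ne y'$ let $\theta$ be the reflection in
a hyperplane that exchanges $y$ and $y'$. By assumption $0$, $a$ and $y$ lie in
one closed half space bounded by this hyperplane. Write each $x_k$ as $z_k$ or
$\theta z_k$, with $z_k$ in that half space, and put $s_k=1$ or $s_k=-1$
accordingly. Thus $z_v=y$ and $s_0=s_u=1$. Since
$|z_k-z_l|\le|z_k-\theta z_l|$, we have $f(x_k-x_l)=a_{kl}+b_{kl}s_ks_l$, where
$a_{kl},b_{kl}\ge0$ depend only on the $z$'s. Therefore
\[
g(y)-g(y')=\int\prod_{k\ne0,u,v}dz_k\ \sum_s s_v
\prod_{(kl)\ne(uv)}(a_{kl}+b_{kl}s_ks_l).
\]
Every monomial in the spins has a non-negative sum, so expanding the product
proves \eqref{reflect}. This last step is the first Griffiths inequality. The
proof of Theorem 1 is complete.

Equality holds in \eqref{convex} when $G$ is a tree. The factor two in
\eqref{two} is also optimal for triangulations, at every finite value
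$\delta\ge1$ of $\di$. To see this, take a tube with
$n=\lceil N^{1/\delta}/4\rceil$ triangular cross sections, consecutive ones
being joined by six links, and let $0$ lie in the first. Insert the remaining
vertices one at a time in the far end of the tube, each in a triangle
containing one fixed vertex of the last cross section. Let $\rho$ be
concentrated on this triangulation. Then $D_N$ is of order $n$. For $V=x^2$,
the variance $\av{x_i^2}_T$ is $d/2$ times the resistance between $0$ and $i$
\cite{lp}. Shorting the cross sections shows that this resistance is at least
$(n-1)/6$ for the inserted vertices. So $R_N^2$ is of order $n$ as well, and
$\de=2\di=2\delta$.

\section{Hausdorff dimensions for local models}

We now drop attraction and use the customary weights \cite{adfo,book}
\begin{equation}\label{weights}
\rho(T)=\prod_iq_i^{\alpha},
\end{equation}
where $q_i$ is the order of the vertex $i$ and $\alpha$ is any real number. The
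action is
\begin{equation}\label{local}
S_T=\sum_{\Delta}\Phi(\Delta)+\sum_{(ij)}U(x_i,x_j;x_k,x_l).
\end{equation}
The first sum runs over triangles. In the second, $k$ and $l$ are the remaining
vertices of the two triangles at the link $(ij)$. By the {\em width} of an
imbedded triangle we mean its smallest altitude if $d\ge2$, and its shortest
side if $d=1$. We call the model {\em local} if $\Phi$ and $U$ are measurable
and translation invariant, and the following holds for some constant $K$.
\begin{itemize}
\item[(i)] $\Phi$ is a symmetric, locally Lipschitz function of the three
corners. If $p$ is the perimeter, then $\Phi\ge p/K$ and
$|\nabla\Phi|\le K(1+p)^K$.
\item[(ii)] $U$ is symmetric in $i,j$ and in $k,l$, and $|U|\le K$. If both
triangles have width at least $h$, with $0<h\le1$, then displacing the four
points by at most $\epsilon$ changes $U$ by at most $K\epsilon/h$.
\end{itemize}

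A constant may be added to $\Phi$ without changing $P_N$. So (i) covers the
action \eqref{pair} for any even, locally Lipschitz $V$ with at least linear
growth and polynomially bounded gradient, and one may add an area term. For
$d\ge2$, condition (ii) covers the extrinsic curvature term
$U=\lambda(1+t_k\cdot t_l)$ for every $\lambda$, see e.g.\ \cite{curv}. Here
$t_k$ is the direction of the component of $x_k-x_i$ orthogonal to the link.
Indeed, a displacement changes this component by at most
$C\epsilon(1+|x_k-x_i|/|x_j-x_i|)$. Its length is the altitude $h_k$, and
$h_k|x_j-x_i|=h_j|x_k-x_i|$. Hence $t_k$ changes by at most
$C\epsilon(h_k^{-1}+h_j^{-1})$.

Put $\mu_c=\limsup N^{-1}\ln Z_N$ and $\kappa_N=|\ln Z_N-\mu_cN|$.

\medskip\noindent{\bf Theorem 2.} {\em In a local model, for every $\beta>0$
there is a $C$ such that for large $N$,
\begin{gather}
P_N\big(X>Cr_T\ln^3N\big)\le N^{-\beta},\label{radii}\\
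P_N\Big(\max_{(ij)}|x_i-x_j|>C(\ln^2N+\kappa_N)\Big)\le N^{-\beta}.
\label{links}
\end{gather}
Consequently
\begin{equation}\label{one}
\bdi\le\bde\le\de .
\end{equation}
Moreover, $\di\le\de$ if either $\bdi=\di$ or $\kappa_N\le N^{o(1)}$.}
\medskip

The condition on $\kappa_N$ holds whenever the susceptibility exponent $\gamma$
exists, that is, whenever $Z_N=e^{\mu_cN}N^{\gamma-2+o(1)}$. The condition
$\bdi=\di$ holds if all moments of $d_T(i)$ scale with the same dimension,
since $r_T^p\le\sum_id_T(i)^p$. As $\beta$ is arbitrary, the theorem survives
multiplication of $\rho(T)$ by any factor between $N^{-C}$ and $N^C$.
Conventions about roots and symmetry factors are therefore irrelevant.

The idea of the proof is to cut the surface into two parts of exactly equal
area, and to discard the triangles along a stretched geodesic. Each part is
then doubled. This produces closed surfaces of the original area in which the
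energy of the discarded triangles has been saved. Gluing and doubling are
standard tools for random surfaces \cite{dfj,book}. The cut is made of
fundamental cycles, as in the separator theorem of Lipton and Tarjan
\cite{lt}. Because the areas are equal, $Z_N$ cancels and nothing needs to be
known about its asymptotics.

We begin with crude bounds. Let $\cE=\sum_\Delta\Phi(\Delta)$. Then
\begin{equation}\label{crude}
C^{-N}\le Z_N\le C^N,\qquad \av{e^{\cE/2}}_N\le C^N .
\end{equation}
Indeed, $C^{-N}\le\rho\le C^N$ because the mean order is less than six. For the
lower bound, keep one triangulation and confine its vertices to the unit ball.
For the upper bounds, use $K\cE\ge\sum_{(ij)}|x_i-x_j|$ and integrate along a
spanning tree. The sum over $T$ is controlled by the fact that there are at
most $12^n$ rooted planar maps with $n$ links \cite{tutte}. Since $X\le K\cE$,
it follows that $\av{X^4}_N\le CN^4$.

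The proof rests on three claims. Let $Y_F=Z_{F+2}$ be the partition function
for closed surfaces with $2F$ triangles.

\medskip\noindent{\bf Claim 1.} {\em For all $F,F'\ge1$ we have
$Y_FY_{F'}\le(F+F')^CY_{F+F'}$.}

\medskip\noindent{\bf Claim 2.} {\em Call a surface regular if $\cE\le N^2$ and
all its triangles have width at least $h_0=\exp(-C_0\ln^2N)$. For every $\beta$
one can choose $C_0$ so that, for large $N$, the surface is regular with
probability at least $1-\frac12N^{-\beta}$.}
\medskip

A {\em cut} of $T$ is a connected subgraph $H$ with at least three vertices
which contains every link of $T$ between two of its vertices. The faces $Q$ of
$H$ will be called {\em pieces}, and $|Q|$ is the number of triangles in $Q$. A
triangle of $T$ with all its vertices in $H$ is a piece by itself.

\medskip\noindent{\bf Claim 3.} {\em Let $B$ be a set of regular surfaces.
Suppose that each of them has a cut $H$ with at most $m$ vertices, and a set
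$\cA$ of triangles with all their vertices in $H$, such that
$\sum_{\Delta\in\cA}\Phi(\Delta)\ge E$ and $\prod_QY_{|Q|}\le M^2$. Then}
\begin{equation}\label{cutbound}
Z_N\,P_N(B)\le M\exp(-E+Cm\ln^2N).
\end{equation}

We first derive \eqref{radii}. Consider a regular surface with $r_T=r$ and
$|x_i|>KE$ for some $i$. Choose a spanning tree of $T$ consisting of geodesics
from $0$. For each link on the geodesic to $i$ choose an adjacent triangle, and
let $\cA$ be the set of these triangles. By (i), $\sum_\cA\Phi\ge E$.

The links outside the spanning tree are dual to a spanning tree of the dual
graph, whose nodes have order at most three. In such a tree with $n\ge2$ nodes
one can select any prescribed number of nodes so that at most $C\ln n$ edges
join selected to unselected nodes. Indeed, there is an edge which splits the
tree into two parts with at most $3n/4$ nodes each. If the prescribed number is
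at least the size of the first part, select that part entirely and continue in
the second. Otherwise select nothing from the second part and continue in the
first.

In this way we colour $N-2$ triangles black and the other $N-2$ white. The
links between black and white triangles form a graph in which all vertices have
even order, and at most $C\ln N$ of these links lie outside the spanning tree.
This graph is the sum modulo two of the fundamental cycles of those links. Its
vertices therefore lie on at most $C\ln N$ geodesics from $0$.

Let $H$ be the cut whose vertices are those of these geodesics and of $\cA$. It
has at most $m=Cr\ln N$ vertices, hence at most $2m$ pieces, and each piece has
a single colour. Applying Claim 1 repeatedly to the black pieces, and then to
the white ones, we find
\begin{equation}
\prod_QY_{|Q|}\le\big(N^{Cm}Y_{N-2}\big)^2=\big(N^{Cm}Z_N\big)^2 .
\end{equation}
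By Claim 3, the regular surfaces with $r_T=r$ and $X>KE$ have probability at
most $\exp(-E+Cr\ln^3N)$. Take $E=(C+1)r\ln^3N$ and sum over $r\ge1$. Together
with Claim 2 this proves \eqref{radii}.

For \eqref{links} we iterate the inequality $Y_F^2\le(2F)^CY_{2F}$ and obtain
\[
\ln Y_F\le\mu_cF+C\sum_{j\ge1}2^{-j}\ln(2^jF)\le\mu_cF+C\ln(2F).
\]
If some link is longer than $KE$, take for $H$ and $\cA$ a single triangle
containing it. The two pieces have $1$ and $2N-5$ triangles, so Claim 3 applies
with $m=3$ and $M=N^Ce^{\mu_cN}$. The regular surfaces with such a link thus
have probability at most $\exp(-E+C\ln^2N+\kappa_N)$, and \eqref{links}
follows.

Now take $\beta=4$ and use $\av{X^4}_N\le CN^4$ on the exceptional events. This
gives
\begin{equation}
\av{X^2}_N\le C\ln^6N\,\av{r_T^2}_N,\qquad
R_N^2\le C(\ln^2N+\kappa_N)^2D_N^2,
\end{equation}
which imply the statements about dimensions. We are left with the three claims.

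\medskip\noindent{\em Proof of Claim 1.}
By \eqref{crude}, $\cE\le CN$ with probability at least $\frac12$. On this
event, averaging over vertices shows that there is a vertex $v$ with
$q_v+\sum_{\Delta\ni v}\Phi(\Delta)\le C$. Call such a vertex light. Then $Y_F$
is at most twice the partition function of surfaces with a marked light vertex,
which we place at the origin.

Let $F,F'\ge2$ and take one such surface of each size. Remove the two light
vertices. This leaves two holes bounded by simple cycles of bounded length.
Join them by a triangulated cylinder with no inner vertices and no double
links. The result is a triangulation with $F+F'+2$ vertices.

The new triangles lie in a fixed ball about the origin, and a bounded number of
terms $U$ and of orders $q_i$ have changed. So the weight $\rho e^{-S}$ of the
new surface is at least $(F+F')^{-C}$ times the product of the old weights.
None of its vertices is pinned, but a vertex of the cylinder stays in a fixed
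ball, so pinning it costs a constant factor. The old marked triangulations are
recovered by specifying the cylinder and the old roots, which can be done in at
most $(F+F')^C$ ways. This proves the claim for $F,F'\ge2$.

If $F=1$, then $Y_F$ is a constant. In this case we insert a new vertex in a
triangle at the light vertex of the second surface, and integrate it over the
unit ball. The same estimates give $Y_{F'}\le(F'+1)^CY_{F'+1}$.

\medskip\noindent{\em Proof of Claim 2.}
The event $\cE>N^2$ is negligible by \eqref{crude}. Fix $T$, and put
$\epsilon=N^{-b}$ with $b$ large and $J=\lceil\log_2(2N)\rceil$. Let $n_j$ be
the number of triangles of width less than $\epsilon^{2j}$. If $n_J\ge1$, then
$1\le n_{j+1}\le n_j\le2n_{j+1}$ for some $j<J$, because $n_0<2N$.

Fix $j$ and a set ${\cal N}$ of $n\ge1$ triangles. Let $B$ be the event that
$\cE\le N^2$, that $n_j\le2n$, and that all triangles of ${\cal N}$ have width
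less than $\epsilon^{2j+2}$. Displace all vertices by independent vectors
$\xi_i$, uniformly distributed in the ball of radius $\epsilon^{2j+1}$. We work
here with configurations modulo translations. If $x\in B$, then at most $6n$
terms $U$ involve a triangle of width less than $\epsilon^{2j}$. All other terms
of the action together change by at most $N^C\epsilon\le1$. Hence
$S_T(x+\xi)\le S_T(x)+Cn$, and the substitution $x'=x+\xi$ gives
\begin{equation}\label{thin}
P_T(B)\le e^{Cn}\sup_{x'}\,{\rm Prob}_\xi(x'-\xi\in B).
\end{equation}

At most $n/12$ vertices belong to more than $36$ triangles of ${\cal N}$. By
planarity they are joined by at most $n/4$ links, which are sides of at most
$n/2$ triangles. So in at least $n/2$ triangles of ${\cal N}$ we can choose two
vertices that belong to at most $36$ triangles of ${\cal N}$ each. Say that two
of these triangles conflict if one contains a chosen vertex of the other. Any
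$k$ of them have at most $70k$ conflicts among themselves, so there is a family
of at least $n/300$ with no conflict.

Condition on the displacements of all vertices except the chosen vertices of
this family. The widths in the family are then independent. Let $d\ge2$. Of any
two sides of a triangle, one is at least half as long as the longest side. So if
the width is less than $\epsilon^{2j+2}$, one of the two chosen vertices lies
within $2\epsilon^{2j+2}$ of the line through the other two corners. This has
probability at most $C\epsilon$. For $d=1$ the same bound holds because every
side contains a chosen vertex. Inserting this in \eqref{thin} and summing over
$j$ and ${\cal N}$, we get
\[
P_T(\cE\le N^2,\ n_J\ge1)\le J\sum_{n\ge1}(2N)^ne^{Cn}(C\epsilon)^{n/300}
\le N^{-\beta-1}
\]
if $b$ is large enough. Since $\epsilon^{2J}\ge\exp(-C\ln^2N)$, the claim
follows.

\medskip\noindent{\em Proof of Claim 3.}
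By a disc we mean a triangulated polygon with $\ell\ge3$ sides, one of them
marked, which has no loops, no double links and no inner link joining two
boundary vertices. Its action consists of the terms $\Phi$ of its triangles and
the terms $U$ of its inner links. Its weight is the product of $q_i^\alpha$ over
inner vertices. Let $W_{F,\ell}(y)$ be the partition function of discs with
$F\le2N-4$ triangles whose boundary vertices are fixed at
$y=(y_1,\ldots,y_\ell)$. Let $W^{\rm reg}_{F,\ell}(y)$ be the contribution of
the configurations in which every triangle has $\Phi\le N^2$ and width at least
$h_0$.

Gluing one disc to the mirror image of another gives an element of $\cT_{F+2}$
together with a cycle of length $\ell$ through the root. These determine the
two discs. There are at most $(2N)^\ell$ such cycles, and the weights differ
only by $\ell$ factors $q_i^\alpha$ and $\ell$ factors $e^{-U}$. Hence
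\[
\int W_{F,\ell}(y)^2\,dy_2\cdots dy_\ell\le N^{C\ell}\,Y_F .
\]
By (i) and (ii), displacing the boundary vertices by at most $h_0N^{-C}$
changes the action of a configuration counted in $W^{\rm reg}$ by at most $1$.
Thus $W_{F,\ell}(y')\ge e^{-1}W^{\rm reg}_{F,\ell}(y)$ for all $y'$ obtained
from $y$ in this way. It follows that, for every $y$,
\begin{equation}\label{sup}
W^{\rm reg}_{F,\ell}(y)\le e^{C\ell\ln^2N}\,Y_F^{1/2}.
\end{equation}

Now cut $T$ open along $H$. Since $H$ is connected, each piece becomes a
triangulated polygon. It is a disc in the above sense, because every link
outside $H$ has an endpoint outside $H$. Several corners of a disc may come
from the same vertex of $H$, which is why we need the pointwise bound
\eqref{sup}. The discs have at most $6m$ sides in total.

There are at most $N^{Cm}$ choices for the planar map $H$, the set $\cA$, the
numbers $|Q|$ and the root of $T$. Fix them. The factors $q_i^\alpha$ at
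vertices of $H$ and $e^{-U}$ at links of $H$ contribute at most $N^{Cm}$. The
triangles of $\cA$ contribute at most $e^{-E}\le e^{-E}C^mY_1^{|\cA|/2}$. For
fixed positions of the vertices of $H$, the sums and integrals over the other
pieces factorize, and each factor is bounded by \eqref{sup}. Finally we pin one
vertex of $H$. The others lie within $KN^2$ of it, so integrating over them
gives at most $N^{Cm}$. The product of these bounds is \eqref{cutbound}. This
completes the proof of Theorem 2.

\section{A model which violates the inequality}

Consider the action \eqref{pair} with
\begin{equation}\label{bump}
V(x)=x^2+w(x),\qquad w(x)=4a^2e^{-x^2/a^2}.
\end{equation}
Both $w$ and its gradient tend to zero uniformly as $a\to0$, but $V$ is
repulsive at distances below $a$. With the weights \eqref{weights}, Theorem 2
applies to this action. With general weights its conclusion fails.

\medskip\noindent{\bf Theorem 3.} {\em Let $d\ge1$ and let $a>0$ be small
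enough. For all large $N$ there is a $T\in\cT_N$ with $r_T\le2$ and
\begin{equation}\label{six}
cN^{1/3}\le\Big\langle\frac1N\sum_ix_i^2\Big\rangle_T\le CN^{1/3}.
\end{equation}
If $\rho$ is concentrated on these triangulations, then $\di=\infty$ and
$\de=6$.}
\medskip

We shall build a stiff rod from two kinds of subgraphs, one which pulls its
ends together and one which pushes them apart. A {\em cable} of length $n$ with
ends $u,v$ is a path $z_1,\ldots,z_n$ whose vertices are all joined to $u$ and
to $v$. A {\em strut} of length $n$ is obtained from such a cable as follows.
For each $k$ add a cable of length $t$ with ends $u,z_k$, and for $k\ge2$ join
its first vertex to $z_{k-1}$. The constant $t$ is fixed below. We use the same
letter for an inner vertex and its position, and again write $f=e^{-V}$.

Both graphs can be inserted in any triangle $(u,v,z_0)$. One places $z_k$ in
the triangle $(u,v,z_{k-1})$ and joins it to the three corners, for
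$k=1,\ldots,n$. The short cables of a strut are inserted in the same way in the
triangles $(u,z_k,z_{k-1})$. This creates the cable or strut and at most two
further links, which end at $z_0$.

If the ends of a cable or strut are fixed, each inner vertex $z$ satisfies
\begin{equation}\label{near}
\av{(z-x_u)^2}^{1/2}\le C+|x_v-x_u| ,
\end{equation}
where $C$ depends on $t$ only in the case of a strut. Indeed, the inner
vertices have order at most $q$, where $q=4$ or $q=t+5$. Since $w$ is bounded,
each of them is within root mean square distance $C(q)$ of the average of its
neighbours, and one of these neighbours is $u$. So the maximum $M$ of the left
side of \eqref{near} obeys $M\le C(q)+(1-1/q)\max(M,|x_v-x_u|)$, which gives
\eqref{near}.

Next we compute the partition function of a cable with ends at $\pm x/2$. It
equals $e^{-nx^2/2}(\phi_x,K_x^{n-1}\phi_x)$, where
\[
\phi_x(z)=e^{-z^2-[w(z-x/2)+w(z+x/2)]/2},\qquad
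K_x(z,z')=\phi_x(z)f(z-z')\phi_x(z').
\]
The function $w$ and its first two derivatives are uniformly bounded and tend
to zero in $L^2$ as $a\to0$. Hence $\phi_x$ tends to $e^{-z^2}$ in $L^2$. In the
Hilbert--Schmidt norm, $K_x$ tends to a fixed gaussian kernel and its first two
derivatives in $x$ tend to zero. All these limits are uniform in $x$.

The gaussian kernel has a simple dominant eigenvalue with a positive
eigenfunction. An isolated simple eigenvalue and its projection depend
analytically on the operator \cite{kato}. So for small $a$ the dominant
eigenvalue $\lambda(x)$ of $K_x$ has a uniform gap, its eigenfunction has an
overlap with $\phi_x$ that is bounded below, and $\nabla^2\ln\lambda$ is
uniformly small. We fix such an $a\le1/7$. For large $n$ the partition function
of the cable is then
\begin{equation}\label{cable}
\lambda(0)^n\,e^{-nA(x)+O(1)},\qquad \tfrac12\le\nabla^2A\le2,
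\end{equation}
uniformly in $x$ and $n$, where $A(x)=x^2/2-\ln(\lambda(x)/\lambda(0))$. Since
$A$ is even and $A(0)=0$, we have $x^2/4\le A(x)\le x^2$.

The partition function of a strut with $x_u=0$ and $x_v=s$ is a constant
multiple of
\[
B(s)=\int\prod_{k=1}^nf(z_k-s)\,d\nu(z),
\]
where $\nu$ is the distribution of $z_1,\ldots,z_n$ when the links to $v$ are
removed. It is $O(d)$ invariant. Integrate out the short cables and divide by
$\lambda(0)^t$ for each of them. The density of $\nu$ is then proportional to a
product of $n$ factors, the $k$th depending on $z_k$ and $z_{k-1}$. By
\eqref{cable} this factor is at most $Ce^{-tz_k^2/4}$. By \eqref{cable},
\eqref{near} and Jensen's inequality, it is at least $c$ when its arguments
have length at most $t^{-1/2}$. These constants do not depend on $t$. Therefore
$\int\exp(\frac t8\sum z_k^2)\,d\nu\le C^n$, and H\"older's inequality gives
\begin{equation}\label{nu}
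\int\exp\Big(6\sum_kz_k^2\Big)d\nu\le e^{\epsilon n},
\end{equation}
where $\epsilon\to0$ as $t\to\infty$.

Since $V(x)\ge4a^2-3x^2$, we have $V(z-s)\ge4a^2-6z^2-6s^2$. Together with
\eqref{nu} this gives the first inequality in
\[
4a^2-6s^2-\epsilon\le-\frac1n\ln B(s)\le V(s)+C\epsilon .
\]
The second follows from Jensen's inequality, because $\nabla^2V\le C$,
$\int z_k\,d\nu=0$ and $\int\sum z_k^2\,d\nu\le\epsilon n$. Put
$\Psi(s)=2nA(s/2)-\ln B(s)$. As $\frac32+4/e<3$, we can fix $t$ so large that
\begin{equation}\label{well}
\Psi(s)\le3a^2n\ \mbox{ for }|s|=a,\qquad
\Psi(s)\ge\tfrac72a^2n\ \mbox{ for }|s|\le a/4 .
\end{equation}
Since $B\le1$, we also have $\Psi(s)\ge ns^2/8$. The Hessian of $-\ln B$ is an
average of $\sum_k\nabla^2V(z_k-s)$ minus a covariance matrix, so
$\nabla^2\Psi\le Cn$. Let $\Psi_*$ be the minimum of $\Psi$, attained at $s_*$.

We can now define $T$. Let $L=\lfloor N^{1/6}\rfloor$. The triangles
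$(k-1,k,k+1)$ with $0<k<L$ form a strip with vertices $0,\ldots,L$. Close it to
a sphere by joining $0$ to every $k\ge3$. For each $0<k<L$ insert, one after
the other, cables with ends $k-1,k$ and $k,k+1$ and a strut with ends
$k-1,k+1$, all of length $n$. Finally insert a cable of length $p$ with ends
$0,1$. Here $n$ and $p$ are determined by
\[
N=L+1+(L-1)(t+3)n+p,\qquad 0\le p<(L-1)(t+3).
\]
Thus $n$ is of order $L^5$. Every inserted vertex is adjacent to a vertex of the
strip, so $r_T\le2$.

Let $G$ be the connected spanning subgraph formed by the cables and struts of
length $n$, and by the links from $0$ to the last $p$ vertices. It contains all
but at most $CL$ links of $T$. Put $y_k=x_k-x_{k-1}$, $s_k=y_k+y_{k+1}$ and
$b_k=y_{k+1}-y_k$. Under $P_G$ the density of $y_1,\ldots,y_L$ is proportional
to $e^{-I+O(L)}$, where
\[
I=\sum_{0<k<L}\big[nA(y_k)+nA(y_{k+1})-\ln B(s_k)-\Psi_*\big].
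\]
The bounds on $\nabla^2A$ imply
\begin{equation}\label{stiff}
\frac n8\sum_kb_k^2\le I-\sum_k\big[\Psi(s_k)-\Psi_*\big]\le\frac n2\sum_kb_k^2 .
\end{equation}
In particular $I\le CL$ when all $y_k$ are within $n^{-1/2}$ of $s_*/2$, so
$\int e^{-I}dy\ge n^{-CL}$. Using $s_1,b_1,\ldots,b_{L-1}$ as variables we also
find $\int e^{-I/2}dy\le C^L$.

Let $\Omega$ be the event that $a/4\le|s_1|\le1$ and $\sum_k|b_k|\le a/16$.
Outside $\Omega$ we have $I\ge cn/L$. This follows from \eqref{stiff},
\eqref{well}, the bound $\Psi\ge ns^2/8$ and the Schwarz inequality. Hence
\begin{equation}\label{rare}
P_G(\Omega^c)\le n^{CL}e^{-cn/L}\le e^{-cL^4}.
\end{equation}
On $\Omega$ every $y_k$ is within $a/16$ of $s_1/2$, so
\begin{equation}\label{rod}
ak/16\le|x_k|\le k,\qquad 0\le k\le L .
\end{equation}

It remains to restore the missing links. As in \eqref{crude}, both $G$ and $T$
satisfy $\av{e^{S/2}}\le C^N$, and hence $\av{S}\le CN$ and $\av{X^4}\le CN^4$.
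From \eqref{rare}, \eqref{rod} and \eqref{near} we conclude that
$\av{x_i^2}_G\le CL^2$ for every vertex $i$. So the non-negative quantity
$S_T-S_G$ has mean at most $CL^3$ under $P_G$. By Jensen's inequality,
\[
P_T(\Omega^c)\le\frac{P_G(\Omega^c)}{\av{e^{-(S_T-S_G)}}_G}\le e^{CL^3-cL^4}.
\]
Thus \eqref{rod} holds on $T$ outside an event whose probability is smaller
than any power of $1/N$.

Replace the position of each inserted vertex by that of the first end of the
cable or strut with which it was inserted. This changes the root mean square of
the $|x_i|$ by at most $(\av{S_T}_T/N)^{1/2}\le C$. A fixed fraction of all
vertices is moved to points $x_k$ with $k\ge L/2$. By \eqref{rod} the root mean
square is therefore of order $L$, which is \eqref{six}.

\section{Discussion}

The gaussian model has two properties which tie its extrinsic geometry to its
intrinsic geometry. Attraction works on each triangulation separately and makes
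a geodesic no more extended than a random walk. Locality works through the sum
over triangulations, which suppresses surfaces with strongly stretched
geodesics. Theorem 3 shows that the inequality of \cite{jonsson} can fail when
both are absent. Its validity for arbitrary weights is not even stable under
$C^1$-small perturbations of the gaussian potential.

Theorem 1 excludes a flat phase, with $\di=\de=2$, for all attractive link
potentials of finite variance, on fixed as well as on dynamical triangulations.
More generally, a value $\de<4$ in such a model would force $\di<2$.

Two questions about local models remain open here. We have not proved
$\di\le\de$ for the mean square definitions in the case where
$\bdi<\di$ and the condition on $\kappa_N$ fails as well. We also do not know
whether the factor two survives in the presence of extrinsic curvature. A proof
that it does would rule out a flat phase of fluid surfaces at every finite
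bending rigidity.

\end{document}
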